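\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SA}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Th}{\Theta}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}

\title{\bf Spectral action on the noncommutative torus\\ from Taylor's formula}
\author{Claude}
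\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Essouabri, Iochum, Levy and Sitarz on the spectral action of the noncommutative torus with real structure. The tools are the spectral theorem, Taylor's formula in one real variable and Poisson summation. The argument applies in every dimension and gives the expansion to all orders.
\end{abstract}

\section{Introduction}

On a real spectral triple $(\A,\HH,\DD,J)$, a selfadjoint one-form $A$ perturbs the Dirac operator into $\DD_A:=\DD+A+\epsilon JAJ^{-1}$, where $J\DD=\epsilon\DD J$. The Chamseddine--Connes action \cite{CC} is a smoothed count of the eigenvalues of $|\DD_A|$ below a scale $\La$:
\begin{equation}\label{action}
\SA(\DD_A,\Phi,\La):=\Tr\,\Phi(\DD_A^2/\La^2).
\end{equation}
Its behavior as $\La\to\infty$ on the noncommutative $n$-torus is the main theorem of \cite{EILS} and of Levy's thesis \cite[Theorem 2.3.1]{Levy}. This is the result reproved here.

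In \cite{EILS,Levy}, the proof rests on a pseudodifferential calculus for spectral triples, on the formula of \cite{CC1} for the constant term, and on the meromorphic continuation of series of zeta functions, whose residues are then evaluated one by one. The accounts \cite{EI,Iochum} also go through these residues. The closest work to ours is the earlier paper of Gayral, Iochum and Vassilevich \cite{GIV}, where the case $n=4$ is deduced from the heat trace. There, a Duhamel series shows that the heat operator is trace-class, the exponential is expanded term by term on plane waves, and the coefficients are identified by comparison with the known heat coefficients of the commutative torus. From \cite{GIV} we keep the plane waves, a device going back to \cite{Fujikawa,Nepomechie}, and the use of Poisson summation under a Diophantine condition.

The simplification comes from one observation. In a plane wave of momentum $k$, the spectral measure of $\DD_A^2$ is concentrated at distance $\OO(|k|)$ from the \emph{number} $|k|^2$, and its moments about this number are explicit. It therefore suffices to integrate the scalar Taylor formula for $\Phi$ against this measure. This single step proves that the trace is finite, produces the expansion for a general $\Phi$, and bounds the remainder. No zeta function, parametrix, Duhamel series or table of heat coefficients is needed. Estimating a Taylor remainder by an even central moment is Bernstein's method in approximation theory \cite{Bernstein,GR}. Expansions of a function of an operator in derivatives of that function at the symbol are familiar from pseudodifferential calculus \cite{Widom,EGV}.

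Section 2 describes the torus and the diagonal matrix elements that we need. The theorem is stated and proved in section 3. Section 4, which is independent of section 3, contains the summation lemma through which the Diophantine bound enters.

\section{The noncommutative torus}

\subsection{Notations}

Fix a real skew-symmetric $n\times n$ matrix $\Th$. The algebra $\A=C^\infty(\mathbb{T}^n_\Th)$ consists of the series $a=\sum_{l\in\Z^n}a_lU_l$ with rapidly decreasing coefficients, where
\[
U_kU_l=e^{-\frac i2k.\Th l}\,U_{k+l},\qquad U_k^*=U_{-k}.
\]
It carries the trace $\tau(a):=a_0$ and the derivations $\delta_\mu U_k:=ik_\mu U_k$. Its completion $\HH_\tau$ for $\langle a,b\rangle:=\tau(a^*b)$ has the orthonormal basis $(U_k)$, and $L(a)$, $R(a)$ denote left and right multiplication.

Let $N:=2^{\lfloor n/2\rfloor}$, let $(e_s)$ be the canonical basis of $\C^N$, and let $\ga^1,\dots,\ga^n\in M_N(\C)$ be hermitian with $\ga^\mu\ga^\nu+\ga^\nu\ga^\mu=2\delta^{\mu\nu}$. Repeated Greek indices are summed with the Euclidean metric. On $\HH:=\HH_\tau\otimes\C^N$, the Dirac operator is $\DD:=-i\delta_\mu\otimes\ga^\mu$, and the real structure acts by $\epsilon J(L(a)\otimes\ga^\mu)J^{-1}=-R(a^*)\otimes\ga^\mu$. For a selfadjoint one-form $A=L(-iA_\mu)\otimes\ga^\mu$, with $A_\mu=-A_\mu^*\in\A$, this gives
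\[
\DD_A=p_\mu\otimes\ga^\mu,\qquad p_\mu:=-i\big(\delta_\mu+L(A_\mu)-R(A_\mu)\big).
\]
Being a bounded selfadjoint perturbation of $\DD$, the operator $\DD_A$ is selfadjoint. It preserves $\A\otimes\C^N$, so this space lies in the domain of all its powers. Moreover,
\begin{equation}\label{curv}
[p_\mu,p_\nu]=R(F_{\mu\nu})-L(F_{\mu\nu}),\qquad F_{\mu\nu}:=\delta_\mu A_\nu-\delta_\nu A_\mu+[A_\mu,A_\nu],
\end{equation}
and $\tau(F_{\mu\nu})=0$ because $\tau$ vanishes on derivatives and commutators.

\subsection{The Diophantine condition}

\begin{definition}
The matrix $\frac1{2\pi}\Th$ is \emph{diophantine} if there are $c\in(0,1]$ and $\beta>0$ such that
\begin{equation}\label{dio}
|\Th l-2\pi v|\geq c\,(1+|l|)^{-\beta}\qquad\text{for all }(l,v)\in\Z^n\times\Z^n,\ (l,v)\neq(0,0).
\end{equation}
\end{definition}

This is the pure Diophantine case of \cite{GIV}, and it is assumed from now on.

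\begin{remark}
The hypothesis in \cite[Definition 2.2.3]{Levy} is that, for one fixed $u\in\Z^n$, a bound $|l.\,{}^t\Th u-2\pi m|\geq c'|l|^{-\beta}$ holds for all $l\in\Z^n\setminus\{0\}$ and $m\in\Z$. Taking $m=u.v$ shows that it implies \eqref{dio}, so nothing is lost by using \eqref{dio}. The change is in fact necessary: read literally, that hypothesis fails for every skew-symmetric matrix, since $u.\,{}^t\Th u=0$.

By contrast, \eqref{dio} holds for almost every skew-symmetric $\Th$ when $n\geq2$. Indeed, for $l\ne0$, the matrices in a period cube for which $\Th l$ is within $\eta$ of $2\pi\Z^n$ form a set of measure $\OO(\eta)$, uniformly in $l$. The Borel--Cantelli lemma then applies with any $\beta>n$.
\end{remark}

\subsection{Diagonal matrix elements}

We call a sequence $h:\Z^n\to\C$ \emph{quasi-periodic} if $h(k)=\sum_{l}h_l\,e^{ik.\Th l}$ with $(h_l)$ rapidly decreasing. Such a sequence is bounded. Since $\Th l\notin2\pi\Z^n$ for $l\neq0$, its averages over large cubes tend to $h_0$, which we call its \emph{mean}.

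Let $\PP$ be the algebra of polynomials in noncommuting variables $x_1,\dots,x_n$, with coefficients in $M_N(\C)$ commuting with the variables. For $w\in\PP$, let $\tr w$ be the scalar polynomial obtained by taking the trace of each coefficient. Substituting $p_\mu-k_\mu$ for $x_\mu$, we set
\[
\langle w\rangle_k:=\sum_{s=1}^N\big\langle U_k\otimes e_s,\,w(p-k)\,U_k\otimes e_s\big\rangle=\big\langle U_k,\,(\tr w)(p-k)\,U_k\big\rangle .
\]

\begin{lemma}\label{qp}
(i) For $a,b\in\A$, the sequence $k\mapsto\langle U_k,aU_kb\rangle$ is quasi-periodic with mean $\tau(a)\tau(b)$.

(ii) For $w\in\PP$, the sequence $k\mapsto\langle w\rangle_k$ is quasi-periodic.
\end{lemma}

\begin{proof}
$(i)$ From $U_k^*U_lU_k=e^{ik.\Th l}U_l$ we get $\tau(U_k^*aU_kb)=\sum_la_lb_{-l}\,e^{ik.\Th l}$.

$(ii)$ By the Leibniz rule,
\[
(p_\mu-k_\mu)(aU_kb)=-i\,(\delta_\mu a+A_\mu a)\,U_k\,b-i\,a\,U_k\,(\delta_\mu b-bA_\mu).
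\]
By induction on the degree, $(\tr w)(p-k)\,U_k$ is thus a finite sum of terms $aU_kb$ with $a,b\in\A$ independent of $k$, and $(i)$ applies.
\end{proof}

We write $\omega(w)$ for the mean of $k\mapsto\langle w\rangle_k$. It is linear in $w$ and depends only on $\tr w$.

\section{The spectral action}

A \emph{cut-off function} is a smooth $\Phi:[0,\infty)\to[0,\infty)$ such that, for some $\rho>n/2$,
\begin{equation}\label{cutoff}
|\Phi^{(j)}(t)|\leq C_j\,(1+t)^{-\rho-j}\qquad\text{for all }j\geq0,\ t\geq 0.
\end{equation}
Its moments are $\Phi_d:=\frac12\int_0^\infty\Phi(t)\,t^{d/2-1}dt$ for $1\leq d\leq n$, and $\Phi_0:=\Phi(0)$.

\begin{theorem}\label{main}
Let $\frac1{2\pi}\Th$ be diophantine, $A$ a selfadjoint one-form and $\Phi$ a cut-off function. As $\La\to\infty$,

\smallskip\noindent
(i) if $n=2$,
\[
\SA(\DD_A,\Phi,\La)=4\pi\,\Phi_2\,\La^2+\OO(\La^{-2});
\]
(ii) if $n=4$,
\[
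\SA(\DD_A,\Phi,\La)=8\pi^2\,\Phi_4\,\La^4-\tfrac{4\pi^2}{3}\,\Phi(0)\,\tau(F_{\mu\nu}F^{\mu\nu})+\OO(\La^{-2});
\]
(iii) in any dimension,
\[
\SA(\DD_A,\Phi,\La)=\sum_{d=0}^n\Phi_d\,c_d(A)\,\La^d+\OO(\La^{-1}),
\]
where the $c_d(A)$ do not depend on $\Phi$, $c_{n-2}(A)=0$, and $c_d(A)=0$ whenever $n-d$ is odd. In particular, there is no constant term in odd dimension.
\end{theorem}

\begin{remark}
In \cite{EILS,Levy} the action is written with an even positive function $f$ of $\DD_A/\La$, whose regularity is left implicit. The moments used there are the above $\Phi_d$, which correspond to $f(y)=\Phi(y^2)$ as in \eqref{action}. The symbol condition \eqref{cutoff} is of the type used in \cite{EGV}. It covers every positive even Schwartz function $f$, since a smooth even function is a smooth function of $y^2$ \cite{Whitney}.
\end{remark}

\subsection{Expansion in moments}

Below, $\La\geq1$, and constants denoted by $C$ do not depend on $k$ or $\La$.

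For $k\in\Z^n$, let $\sigma_k$ be the sum of the spectral measures of $\DD_A^2$ in the $N$ vectors $U_k\otimes e_s$. It is a positive measure on $[0,\infty)$. Since $\Phi\geq0$, the trace can be computed in any orthonormal basis, so
\begin{equation}\label{sumk}
\SA(\DD_A,\Phi,\La)=\sum_{k\in\Z^n}\int\Phi(\lambda/\La^2)\,d\sigma_k(\lambda).
\end{equation}
Define $X:=x_\mu\ga^\mu\in\PP$ and, for $\xi\in\R^n$,
\[
Q_\xi:=X^2+2\,\xi.x\in\PP .
\]
Squaring $\DD_A=X(p-k)+k_\mu\ga^\mu$ gives $\DD_A^2-|k|^2=Q_k(p-k)$. Expand $Q_\xi^{\,j}=\sum_{|\alpha|\leq j}\xi^\alpha q_{j,\alpha}$ with $q_{j,\alpha}\in\PP$. The moments of $\sigma_k$ about $|k|^2$ are then
\begin{equation}\label{moments}
m_j(k):=\int(\lambda-|k|^2)^j\,d\sigma_k(\lambda)=\sum_{|\alpha|\leq j}k^\alpha\,\langle q_{j,\alpha}\rangle_k .
\end{equation}
By Lemma \ref{qp}, $|m_j(k)|\leq C\,(1+|k|^2)^{j/2}$.

\begin{lemma}\label{taylor}
For any even integer $M>n$, the action is finite and
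\[
\SA(\DD_A,\Phi,\La)=\sum_{j<M}\frac{\La^{-2j}}{j!}\sum_{k\in\Z^n}\Phi^{(j)}(|k|^2/\La^2)\,m_j(k)+\OO(\La^{n-M}).
\]
\end{lemma}

\begin{proof}
For all $t,t_0\geq0$, we claim that
\begin{equation}\label{ineq}
\Big|\Phi(t)-\sum_{j<M}\frac{\Phi^{(j)}(t_0)}{j!}\,(t-t_0)^j\Big|\leq C\,z^M,\qquad z:=\frac{|t-t_0|}{1+t_0}.
\end{equation}
If $z\leq\frac12$, every $t'$ between $t_0$ and $t$ satisfies $1+t'\geq\frac12(1+t_0)$, so \eqref{ineq} follows from \eqref{cutoff} and Lagrange's form of the remainder. If $z>\frac12$, then $|\Phi(t)|\leq C_0$ and the $j$-th term of the sum is at most $C_jz^j$ in modulus, and all these bounds are $\OO(z^M)$.

Take $t=\lambda/\La^2$ and $t_0=|k|^2/\La^2$, and integrate \eqref{ineq} against $\sigma_k$. Because $M$ is even, the right-hand side integrates to
\[
C\,\frac{m_M(k)}{(\La^2+|k|^2)^{M}}\leq C\,(\La^2+|k|^2)^{-M/2},
\]
whose sum over $k\in\Z^n$ is $\OO(\La^{n-M})$. The series in the statement converge absolutely, since for fixed $\La$ their terms are $\OO(|k|^{-2\rho})$. We conclude with \eqref{sumk}.
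\end{proof}

\subsection{Computation of the coefficients}

For $0\leq q\leq r$, let $W_{r,q}\in\PP$ be the sum of all words made of $r-q$ letters $X^2$ and $2q$ letters $x_\mu$, the indices of the latter being contracted in pairs in all possible ways. Set
\[
w_r:=(-1)^r\sum_{q=0}^r\frac{(-2)^q}{(r+q)!}\,W_{r,q},\qquad I_r:=(-1)^r\int_{\R^n}\Phi^{(r)}(|\xi|^2)\,d\xi .
\]
With $x^2:=x_\mu x_\mu$, the first cases are $w_0=1$, $w_1=x^2-X^2$ and
\begin{equation}\label{w2}
w_2=\tfrac12X^4-\tfrac13\big(X^2x^2+x_\mu X^2x_\mu+x^2X^2\big)+\tfrac16\big(x^2x^2+x_\mu x_\nu x_\mu x_\nu+x_\mu x^2x_\mu\big).
\end{equation}

\begin{lemma}\label{full}
For any even integer $M>n$,
\[
\SA(\DD_A,\Phi,\La)=\sum_{2r<M}I_r\,\omega(w_r)\,\La^{n-2r}+\OO(\La^{n-M}).
\]
\end{lemma}

\begin{proof}
Insert \eqref{moments} into Lemma \ref{taylor}. For $|\alpha|\leq j$, the function $g(\xi):=\xi^\alpha\Phi^{(j)}(|\xi|^2)$ and all its derivatives are $\OO\big((1+|\xi|)^{-2\rho}\big)$. Lemma \ref{poisson} below, applied to $g$ and $h(k)=\langle q_{j,\alpha}\rangle_k$, therefore turns each sum over $k$ into an integral:
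\[
\SA(\DD_A,\Phi,\La)=\sum_{j<M}\frac{\La^{n-2j}}{j!}\int_{\R^n}\Phi^{(j)}(|\xi|^2)\;\omega\big((X^2+2\La\,\xi.x)^j\big)\,d\xi+\OO(\La^{n-M}).
\]
Expand the $j$-th power into words. Those containing $\xi.x$ an odd number of times integrate to zero. For those containing it $2q$ times, use $2\xi_\mu\Phi^{(j)}(|\xi|^2)=\partial_\mu\big(\Phi^{(j-1)}(|\xi|^2)\big)$ and integrate by parts $q$ times. There are no boundary terms, by \eqref{cutoff}, and we obtain Wick's rule
\[
\int_{\R^n}\Phi^{(j)}(|\xi|^2)\,(2\xi_{\mu_1})\cdots(2\xi_{\mu_{2q}})\,d\xi=(-2)^q\Big(\sum_{\text{pairings}}\ \prod_{\text{pairs }\{i,i'\}}\delta_{\mu_i\mu_{i'}}\Big)\int_{\R^n}\Phi^{(j-q)}(|\xi|^2)\,d\xi .
\]
With $r:=j-q$, these words contribute
\[
(-1)^r\frac{(-2)^q}{(r+q)!}\,I_r\,\omega(W_{r,q})\,\La^{n-2r}.
\]
If $2r<M$, every $q\in\{0,\dots,r\}$ occurs, because $j=r+q<M$. The terms with $2r\geq M$ are $\OO(\La^{n-M})$.
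\end{proof}

\begin{lemma}\label{first}
We have $\omega(w_0)=N$, $\omega(w_1)=0$ and $\omega(w_2)=-\frac N3\,\tau(F_{\mu\nu}F^{\mu\nu})$.
\end{lemma}

\begin{proof}
The first equality is clear. Write $X^2=x^2+E$ with $E:=\frac12[x_\mu,x_\nu]\ga^\mu\ga^\nu$, and put
\[
G:=[x_\mu,x_\nu][x_\mu,x_\nu]=2\,(x_\mu x_\nu x_\mu x_\nu-x_\mu x^2x_\mu).
\]
The identities $\tr(\ga^\mu\ga^\nu)=N\delta^{\mu\nu}$ and $\tr(\ga^\mu\ga^\nu\ga^{\mu'}\ga^{\nu'})=N(\delta^{\mu\nu}\delta^{\mu'\nu'}-\delta^{\mu\mu'}\delta^{\nu\nu'}+\delta^{\mu\nu'}\delta^{\nu\mu'})$ give $\tr E=0$ and $\tr E^2=-\frac N2G$. Since $w_1=-E$, we get $\omega(w_1)=0$.

In \eqref{w2}, the terms linear in $E$ are traceless, and the terms without $E$ add up to
\[
\big(\tfrac12-\tfrac23+\tfrac16\big)\,x^2x^2+\tfrac16\,(x_\mu x_\nu x_\mu x_\nu-x_\mu x^2x_\mu)=\tfrac1{12}\,G.
\]
Hence $\tr w_2=\frac12\tr E^2+\frac N{12}G=-\frac N6G$. Finally, by \eqref{curv},
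\[
G(p-k)\,U_k=F_{\mu\nu}F^{\mu\nu}\,U_k-2\,F_{\mu\nu}\,U_k\,F^{\mu\nu}+U_k\,F_{\mu\nu}F^{\mu\nu}.
\]
By Lemma \ref{qp} $(i)$ and $\tau(F_{\mu\nu})=0$, the mean of $\langle U_k,G(p-k)U_k\rangle$ is $2\,\tau(F_{\mu\nu}F^{\mu\nu})$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
In polar coordinates, $I_r=(-1)^r\frac{\pi^{n/2}}{\Gamma(n/2)}\int_0^\infty\Phi^{(r)}(t)\,t^{n/2-1}dt$. Integrating by parts,
\[
I_r=\frac{2\pi^{n/2}}{\Gamma(n/2-r)}\,\Phi_{n-2r}\quad\text{if }2r<n,\qquad I_r=\pi^{n/2}\,\Phi(0)\quad\text{if }2r=n.
\]
Lemma \ref{full} involves only the powers $\La^{n-2r}$. It thus gives the expansion in $(iii)$, with $c_d(A)=0$ for $n-d$ odd and
\[
c_{n-2r}(A)=\frac{2\pi^{n/2}}{\Gamma(n/2-r)}\,\omega(w_r)\quad(2r<n),\qquad c_0(A)=\pi^{n/2}\,\omega(w_{n/2})\quad(n\text{ even}).
\]
For even $n$, it also shows that the remainder is $\OO(\La^{-2})$. By Lemma \ref{first}, $c_{n-2}(A)=0$, which completes $(iii)$.

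For $n=2$, we have $N=2$, so $c_2(A)=4\pi$ and $c_0(A)=0$, which is $(i)$. For $n=4$, we have $N=4$, so $c_4(A)=8\pi^2$, $c_2(A)=0$ and $c_0(A)=-\frac{4\pi^2}3\,\tau(F_{\mu\nu}F^{\mu\nu})$, which is $(ii)$.
\end{proof}

\begin{remark}
The noncommutative integrals computed in \cite{EILS,Levy} now come as a consequence. Let $P_A$ be the projection on the kernel of $\DD_A$ and $\zeta(s):=\Tr\,(\DD_A^2+P_A)^{-s/2}$. Lemma \ref{full} with $\Phi(t)=e^{-t}$ gives
\[
\Tr e^{-t(\DD_A^2+P_A)}=\pi^{n/2}\sum_{2r\leq n}\omega(w_r)\,t^{r-n/2}+\OO(t^{1/2})\qquad(t\to0^+).
\]
Taking the Mellin transform, we find $c_d(A)=\Res_{s=d}\zeta(s)$ for $1\leq d\leq n$, and $c_0(A)=\zeta(0)$.
\end{remark}

\section{Summation of quasi-periodic series}

It remains to justify the passage from sums to integrals. The Gaussian case of the next lemma is in \cite{GIV}, and the case of a constant $h$ is in \cite[Lemma 2.10]{EGV}.

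We write $\widehat g(\eta):=\int_{\R^n}g(\xi)e^{-i\xi.\eta}d\xi$ and use Poisson's formula in the following form \cite[Chapter VII, Corollary 2.6]{SW}: if a continuous function $f$ and its transform $\widehat f$ are both $\OO\big((1+|\cdot|)^{-\kappa}\big)$ with $\kappa>n$, then $\sum_{k\in\Z^n}f(k)=\sum_{v\in\Z^n}\widehat f(2\pi v)$.

\begin{lemma}\label{poisson}
Let $g$ be a smooth function on $\R^n$ which, together with each of its derivatives, is $\OO\big((1+|\xi|)^{-\kappa}\big)$ for some $\kappa>n$. Let $h$ be quasi-periodic with mean $h_0$. Then, for every integer $K>n$,
\[
\sum_{k\in\Z^n}g(k/\La)\,h(k)=\La^n\,h_0\int_{\R^n}g(\xi)\,d\xi+\OO(\La^{n-K}).
\]
\end{lemma}

\begin{proof}
All derivatives of $g$ are integrable, so $|\widehat g(\eta)|\leq C(1+|\eta|)^{-K}$. Applying Poisson's formula to $\xi\mapsto g(\xi/\La)\,e^{i\xi.\Th l}$ for each $l$ gives
\[
\sum_kg(k/\La)\,h(k)=\La^n\sum_{l,v\in\Z^n}h_l\;\widehat g\big(\La(2\pi v-\Th l)\big).
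\]
The pair $(l,v)=(0,0)$ gives the main term. For any other pair, \eqref{dio} implies
\[
|2\pi v-\Th l|\geq\tfrac c2\,(1+|l|)^{-\beta}\,\big(1+|2\pi v-\Th l|\big).
\]
The total contribution of these pairs is therefore at most
\[
C\,\La^{n-K}\sum_l|h_l|\,(1+|l|)^{\beta K}\sum_v\big(1+|2\pi v-\Th l|\big)^{-K}.
\]
The sum over $v$ is bounded uniformly in $l$ because $K>n$, and the sum over $l$ converges because $(h_l)$ is rapidly decreasing.
\end{proof}

\end{document}
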